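\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gon}{\textnormal{gon}}
\newcommand{\irr}{\textnormal{irr}}
\newcommand{\covgon}{\textnormal{cov.\,gon}}
\newcommand{\covgenus}{\textnormal{cov.\,genus}}

\begin{document}

\title{Joint Covering Invariants of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
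\maketitle
\tableofcontents

\section*{Introduction}

Our aim is to show that a curve mapping to several very general hypersurfaces at once has gonality at least roughly the product of their degrees. This proves, in asymptotically sharp form, a conjecture of Lazarsfeld and Martin \cite{LM}. We also obtain exact formulas in some cases, and give applications to products and to complete intersections.

The \textit{covering gonality} of an irreducible projective variety $Z$ is the least gonality of a curve through a general point of $Z$. The \textit{covering genus} is defined likewise. For two varieties $X,Y$ of dimension $n$, the \textit{joint} invariants $\covgon(X,Y)$ and $\covgenus(X,Y)$ are obtained by minimizing over all irreducible $n$-folds $Z\subseteq X\times Y$ that dominate both factors. When $X,Y\subseteq\PP^{n+1}$ are very general hypersurfaces of degrees $d$ and $e$, it is shown in \cite{LM} that
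\[ d+e-(3n+2)\ \le\ \covgon(X,Y)\ \le\ \covgon(X)\cdot\covgon(Y), \]
and that the joint genus lies roughly between $(d^2+e^2)/2$ and $de(d+e)/2$. Lazarsfeld and Martin conjectured that the gonality grows multiplicatively, and that the genus is nearer to the upper bound (see their Introduction and Problem 5.2). The more recent lower bound of Hiault \cite{Hiault}, for divisors in a product of projective spaces, is again additive.

Our main result allows any number of hypersurfaces, of any dimensions, and does not require the curves to move.

\begin{theoremalpha}\label{ThmA}
Given $n_1,\dots,n_k\ge1$, there is a constant $a$ with the following property. Let $X_i\subseteq\PP^{n_i+1}$ be very general hypersurfaces of degrees $d_i\ge a$. If $C$ is a smooth irreducible projective curve with a non-constant map to each $X_i$, then
\[ \gon(C)\ \ge\ (d_1-a)\cdots(d_k-a). \]
\end{theoremalpha}

\noindent Only the value of $a$ can be improved, since fibre products of plane sections give such curves with gonality at most $\prod(d_i-1)$. Both parts of the conjecture follow.

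\begin{corollaryalpha}\label{CorB}
Let $X,Y\subseteq\PP^{n+1}$ be very general hypersurfaces of degrees $d\le e$. With implied constants depending only on $n$,
\begin{align*}
\covgon(X,Y)\ &=\ \big(1+O(1/d)\big)\cdot de,\\
\covgenus(X,Y)\ &=\ \big(1+O(1/d)\big)\cdot \frac{de(d+e)}{2}.
\end{align*}
\end{corollaryalpha}

For two hypersurfaces we go on to describe all pencils of nearly minimal degree (Theorem \ref{Structure}). This leads to exact statements. Write $\irr(V)$ for the degree of irrationality of $V$, the least degree of a generically finite dominant rational map from $V$ to a projective space.

\begin{theoremalpha}\label{ThmC}
Let $X,Y\subseteq\PP^{n+1}$ be very general hypersurfaces whose degrees $d,e$ are both large in terms of $n$. Then:
\begin{enumerate}
\item[(i)] $\covgon(X,Y)\ge(d-n)(e-n)$, with equality when $n\le2$.
\item[(ii)] $\irr(X\times Y)=(d-1)(e-1)$.
\end{enumerate}
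\end{theoremalpha}

\noindent By \cite{BDELU}, the right side of (ii) is $\irr(X)\cdot\irr(Y)$. Chen and Martin \cite{CM} proved a product formula of this kind for two curves whose genera are large compared with their gonalities, under a mild genericity assumption. An asymptotic formula holds for any number of factors and without genericity:

\begin{theoremalpha}\label{ThmD}
The constant $a$ can be chosen so that, for arbitrary smooth hypersurfaces $X_i\subseteq\PP^{n_i+1}$ of degrees $d_i\ge a$,
\[ \prod(d_i-a)\ \le\ \irr(X_1\times\dots\times X_k)\ \le\ \prod(d_i-1). \]
\end{theoremalpha}

Lazarsfeld and Martin noted that their conjecture resembles the problem of bounding the covering gonality of a complete intersection \cite[Problem 4.1]{BDELU}. After work of Chen \cite{Chen}, that problem was solved by Chen, Church and Zhao \cite{CCZ}. A curve on a complete intersection maps to each of the defining hypersurfaces, so Theorem \ref{ThmA} contains the asymptotic form of their theorem:

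\begin{corollaryalpha}\label{CorE}
Let $L_1,\dots,L_k$ be very ample line bundles on a smooth projective variety $M$ of dimension greater than $k$. There is a constant $a$ such that, if $d_i\ge a$, every curve on the intersection of very general members of $|d_1L_1|,\dots,|d_kL_k|$ has gonality at least $\prod(d_i-a)$.
\end{corollaryalpha}

\noindent The bound of \cite{CCZ} has explicit constants, which ours does not, but loses a term of order $\sqrt{d_1}$ in one factor. It is proved by degeneration and separation of points by adjoint series. Our argument uses neither.

Instead we study the graph of a pencil, a curve $C\subseteq\PP^1\times\prod\PP^{n_i+1}$, through its normal bundle. By the method of Ein \cite{Ein} and Voisin \cite{Voisin}, this bundle is very positive in the $k$ directions normal to the hypersurfaces and almost semipositive in the rest. If the pencil has small degree, interpolation shows that $C$ satisfies many equations of low degree, and positivity forces these to be transverse to the hypersurfaces. We obtain a surface on which $C$ makes up nearly all of the divisor cut by one $X_i$. The fibres of this surface over $\PP^1$ map to the other hypersurfaces, and we conclude by induction on $k$. The interpolation estimates are multigraded versions of those of Chardin--Philippon \cite{CP} and Walsh \cite{Walsh}. The idea of removing one hypersurface at a time appears, for widely separated degrees, in work of Levinson--Stapleton--Ullery \cite{LSU} and Banerjee \cite{Banerjee}.

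In \S1 we state the key result, Proposition \ref{Slicing}, and deduce everything above except Theorem \ref{ThmC}. Its proof occupies \S\S2--3. Theorem \ref{ThmC} is proved in \S4, and \S5 lists what remains open.

All varieties are complex. The gonality of a singular curve is that of its normalization. Hypersurfaces are called very general when the tuple of their equations is very general.

\section{Joint curves}

Fix smooth hypersurfaces $X_i=\{F_i=0\}\subseteq P_i=\PP^{n_i+1}$ of degrees $d_i$, for $1\le i\le k$. Put
\[ P_0=\PP^1,\qquad P=P_0\times\dots\times P_k,\qquad N=\dim P,\qquad d=\min d_i. \]
Let $H_i$ be the hyperplane class of $P_i$, and let $H=H_0+\dots+H_k$. We use the same letters for pullbacks; in particular $X_i$ is also a divisor on $P$. The projection to $P_i$ is denoted $x_i$. We write $f\lesssim g$ for $f=O(g)$. All implied constants depend only on $N$, and \textit{we assume throughout that $d$ is large in terms of $N$}.

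\subsection*{The normal bundle}
For $I\subseteq\{1,\dots,k\}$ put $X_I=\prod_{i\in I}X_i$. An \textit{$I$-curve} is a smooth irreducible projective curve with a map to $X_I$ that is non-constant in each factor. When $I=\{1,\dots,k\}$ we speak of a \textit{joint curve}.

A joint curve $C$ and a non-constant $\phi:C\to\PP^1$ give a map $u:C\to P$. Set $h_i=\deg u^*H_i$, so that $h_0=\deg\phi$, and note that $h_i\ge\gon(C)$. Let $\NN$ be the quotient of $u^*T_P$ by the saturation of $T_C$. A multihomogeneous form $G$ vanishing on $C$ has a differential $dG:\NN\to\OO_C(G)$. The $dF_i$ define an exact sequence
\[ 0\lra\NN'\lra\NN\lra\bigoplus_{i=1}^k\OO_C(X_i)\lra0. \]
The next lemma is the positivity statement of Ein and Voisin, in the form used by Coskun and Riedl \cite{CR}.

\begin{lemma}\label{EV}
There is a countable union $Z$ of proper closed subsets of $\prod X_i$ such that $\NN'(H)$ is generically globally generated whenever $C$ does not map into $Z$. If the $X_i$ are very general, one can take $Z=\emptyset$.
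\end{lemma}

\begin{proof}
The pairs $(C,u)$ are parametrized by countably many varieties. Stratify these into smooth pieces so that, on each piece, the evaluation map to $\prod X_i$ either is not dominant or is submersive at a general point of every curve. Let $Z$ be the union of the closures of the non-dominant images. If $C$ does not map into $Z$, its first order deformations and the vector fields on $\PP^1$ generate $\NN'$ at a general point.

For the second assertion, let $(F_i)$ vary in $\mathcal P=\bigoplus H^0(P_i,\OO(d_i))$. Stratify the spaces of tuples $(C,u,F_1,\dots,F_k)$ into pieces that are either smooth over $\mathcal P$ or do not dominate it. A very general $(F_i)$ avoids the images of the latter. So for every $(C,u)$, the vector space
\[ T=\big\{(\nu,G_1,\dots,G_k)\in H^0(\NN)\oplus\mathcal P\ :\ dF_i(\nu)=G_i|_C\big\} \]
surjects onto $\mathcal P$. Vector fields on $P$ give elements of $T$, so $T\otimes\OO_C\to\NN$ is surjective. Hence $\NN'$ is a quotient of the kernel of $T\otimes\OO_C\to\bigoplus\OO_C(X_i)$. That kernel is the direct sum of a trivial bundle and the pullbacks of
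\[ M_i=\ker\big(H^0(\OO(d_i))\otimes\OO_{P_i}\to\OO_{P_i}(d_i)\big), \]
and $M_i(1)$ is globally generated.
\end{proof}

Applying the lemma to each subcollection gives subsets $Z_I\subseteq X_I$, which we take to be empty in the very general case. Enlarge them so that $Z_I$ contains the preimage of $Z_{I'}$ for $I'\subseteq I$. Call an $I$-curve \textit{admissible} if it does not map into $Z_I$. Define
\[ \gamma(I)=\text{the least gonality of an admissible $I$-curve}, \]
with $\gamma(\emptyset)=1$, and write $\gamma=\gamma(\{1,\dots,k\})$.

Let $C$ be an admissible joint curve. The class $\det\NN$ equals $K_C-u^*K_P$ minus the ramification divisor of $u$. Taking determinants in Lemma \ref{EV}, we find that
\begin{equation}\label{Effective}
K_C-u^*\Big(K_P+\sum X_i-NH\Big)\quad\text{is effective.}
\end{equation}
Choosing $\phi$ of minimal degree, so that $h_0\le h_i$, this gives
\begin{equation}\label{Genus}
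2g(C)-2\ \ge\ \sum_{i=1}^k\big(d_i-O(1)\big)h_i.
\end{equation}

\subsection*{Reduction to a slicing statement}
Induction on $k$ will enter through the following observation.

\begin{lemma}\label{Fibres}
Let $C$ be an admissible joint curve, and let $V\subseteq P$ be an irreducible subvariety of dimension at least $2$ containing $u(C)$. Suppose that $V\subseteq X_j$ for all $j$ in a set $J$. Let $V_t$ be a very general fibre of $V\to\PP^1$, and let $I\subseteq J$ consist of the indices $j$ for which $x_j$ is non-constant on the components of $V_t$. Then $V_t$ has at least $\gamma(J\smallsetminus I)$ components, and a very general complete intersection curve in any one of them has gonality at least $\gamma(I)$.
\end{lemma}

\begin{proof}
Let $\widetilde V\to B\to\PP^1$ be the Stein factorization of a resolution. The number of components of $V_t$ is $\deg(B/\PP^1)$. For $j\in J\smallsetminus I$ the map $x_j$ factors through $B$, and the image of $B$ in $X_{J\smallsetminus I}$ contains that of $C$. So $B$ is an admissible $(J\smallsetminus I)$-curve. Similarly $V$ does not map into $Z_I$, so the curves in the second assertion normalize to admissible $I$-curves.
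\end{proof}

\begin{proposition}[\textbf{Slicing}]\label{Slicing}
Let $C$ be an admissible joint curve and let $\phi:C\to\PP^1$ have degree $c$. Assume that $u$ is birational onto its image and that
\begin{equation}\label{Hyp}
c\ \le\ 2\,\gamma(I)\,\gamma(I^c)\quad\text{for every non-empty }I\subseteq\{1,\dots,k\}.
\end{equation}
Then, after renumbering the $X_i$, there is an irreducible surface
\[ u(C)\ \subseteq\ S_0\ \subseteq\ P_0\times P_1\times X_2\times\dots\times X_k, \]
not contained in $X_1$, such that $\beta=H_0\cdot H_1\cdot S_0$ is positive and
\[ c\ \ge\ \big(1-O(1/d)\big)\,d_1\,\beta. \]
\end{proposition}

We grant this for the rest of the section.

\begin{theorem}\label{Main}
One has $\gamma\ge\big(1-O(1/d)\big)\,d_1\cdots d_k$.
\end{theorem}

\begin{proof}
By induction, the corresponding bound holds for every proper subcollection. Take an admissible joint curve with a pencil of degree $c=\gamma$. By minimality, $u$ is birational onto its image. We may assume $c\le\prod d_i$, and then \eqref{Hyp} holds. Let $S_0$ be given by Proposition \ref{Slicing}.

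The components of a general fibre of $S_0\to\PP^1$ all have the same $H_1$-degree. It is positive, and therefore at least their gonality. Lemma \ref{Fibres}, with $J=\{2,\dots,k\}$, now gives
\[ \beta\ \ge\ \gamma(J\smallsetminus I)\,\gamma(I)\ \ge\ \big(1-O(1/d)\big)\,d_2\cdots d_k. \qedhere \]
\end{proof}

\begin{proof}[Proofs of Theorems \ref{ThmA} and \ref{ThmD}]
For very general $X_i$ every joint curve is admissible. Since $(1-a/d)\prod d_i\ge\prod(d_i-a)$ when $d\ge a$, Theorem \ref{ThmA} follows.

For Theorem \ref{ThmD}, take a generically finite dominant rational map from $\prod X_i$ to a projective space, and resolve it. The preimage of a very general line is a smooth irreducible curve through two very general points. It is thus an admissible joint curve, and the map restricts to a pencil on it of the same degree. The upper bound comes from projecting each $X_i$ from one of its points.
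\end{proof}

\begin{proof}[Proofs of Corollaries \ref{CorB} and \ref{CorE}]
The general member of a covering family on a correspondence $Z$ is a joint curve. So the lower bounds in Corollary \ref{CorB} follow from Theorem \ref{Main} and \eqref{Genus}, using $h_i\ge\gamma$. The upper bounds are in \cite{LM}. They are realized by fibre products of general plane sections over general pencils of lines, which have degree $de$ over $\PP^1$ and satisfy $2g-2=de(d+e-4)$.

For Corollary \ref{CorE}, embed $M$ by $|L_i|$. When $d_i$ is large, a very general member of $|d_iL_i|$ is cut by a very general hypersurface $X_i$. A curve on the intersection of these divisors is a joint curve for the $X_i$.
\end{proof}

\section{The equations of a joint curve}

In this section and the next, $C$ and $\phi$ are as in Proposition \ref{Slicing}. A subvariety is said to contain $C$ if it contains $u(C)$.

\subsection*{Sizes and gaps}
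We weight the factors of $P$ so that they contribute equally to the degree of $C$. Put
\[ \Omega=\max_{i\ge1}d_ih_i,\qquad \alpha_i=\frac{\Omega}{h_i}\quad(0\le i\le k),\qquad A=\sum_{i=0}^k\alpha_iH_i. \]
By \eqref{Hyp} we have $h_0=c\le2\gamma\le2h_i$. Therefore
\begin{equation}\label{Weights}
\alpha_i\ge d/2\ \text{ for all }i,\qquad A\cdot C\le N\Omega,\qquad H\cdot C\le2N\Omega/d.
\end{equation}
A multihomogeneous form has \textit{size at most $s$} if its degree on $P_i$ is at most $s\alpha_i$ for every $i$. Such a form has degree at most $sN\Omega$ on $C$. The size of $F_i$ is $\lambda_i=d_ih_i/\Omega$. We renumber so that
\[ 1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_k. \]

From now on only sizes $s\ge2/d$ are considered. For these, $L_s=\sum\lfloor s\alpha_i\rfloor H_i$ is very ample and $L_s-H$ is globally generated. Let $\textnormal{Bs}(s)$ be the common zero locus of the forms of size at most $s$ that vanish on $C$. It is cut out by sections of $L_s$, decreases with $s$, and equals $u(C)$ for large $s$. Working down from large $s$, choose irreducible components $W(s)$ of $\textnormal{Bs}(s)$ with
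\[ u(C)\ \subseteq\ W(s')\ \subseteq\ W(s)\qquad\text{for }s'\ge s. \]
For $j\ge1$, let $\sigma_j$ be the least $s\ge 2/d$ with $\dim W(s)\le j$.

Put $K=4N^3$. We call $\delta\ge2/d$ a \textit{gap} if $W(\delta)=W(K\delta)$. In that case every form of size at most $K\delta$ that vanishes on $C$ vanishes on $W(\delta)$. Since the dimension drops fewer than $N$ times, every interval $[s,K^Ns]$ contains a gap.

\begin{lemma}\label{Equations}
Let $\delta$ be a gap. Put $W=W(\delta)$, $w=\dim W$ and $r=N-w$.
\begin{enumerate}
\item[(i)] There are forms $D_1,\dots,D_r$ of size at most $(2N+1)\delta$ that vanish on $W$ and have independent differentials at a general point of $C$.
\item[(ii)] For $\eta\ge K\delta$, the restriction of $H^0(P,L_\eta)$ to $W$ has dimension $\gtrsim\eta^w\,A^w\cdot W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $W\ne P$. Let $\mathfrak a$ be the ideal generated by the sections of $L=L_\delta$ vanishing on $C$. Let $\tau\le N$ be its log canonical threshold at the generic point of $W$. There the multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^\tau)$ is proper and radical. As $W$ is a component of the zero locus of $\mathfrak a$, it follows that $\mathcal J$ is the ideal of $W$ at that point.

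By Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S9.4]{PAG}, the sheaf $\mathcal J\otimes\OO(K_P+(N+1)L+NH)$ is globally generated. Hence so is $\mathcal J\otimes\OO((2N+1)L)$. Choose sections $D_1,\dots,D_r$ of the latter with independent differentials at a general point of $W$. Some $r\times r$ minor of their Jacobian matrix does not vanish on $W$. It has size at most $N(2N+1)\delta\le K\delta$, so it does not vanish on $C$.

(ii) Expand $A^w\cdot W$. It suffices to fix indices with $m=H_{i_1}\cdots H_{i_w}\cdot W>0$ and to find $\gtrsim m\prod_j\eta\alpha_{i_j}$ independent restrictions. Pass to general affine coordinates $y_1,\dots,y_N$ on the factors, and take a general affine-linear function $\ell_j$ on $P_{i_j}$. The $\ell_j$ cut $W$ in $m$ points. Each is a simple common zero of
\[ (G_1,\dots,G_N)=(D_1,\dots,D_r,\ell_1,\dots,\ell_w). \]
For such a point $p$, write $G_\mu=\sum_\nu G_{\mu\nu}\cdot(y_\nu-p_\nu)$, with $G_{\mu\nu}$ of size at most that of $G_\mu$. The B\'ezoutian $g_p=\det(G_{\mu\nu})$ is non-zero at $p$ and vanishes at the other $m-1$ points. It has size at most $N(2N+1)\delta\le\eta/2$.

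The products $g_p\,\ell_1^{e_1}\cdots\ell_w^{e_w}$ are linearly independent on $W$. Indeed, given a non-trivial relation $\sum g_pQ_p(\ell)=0$, choose $p$ for which $Q_p$ vanishes to the lowest order at the origin. Expanding at $p$, where the $\ell_j$ are local coordinates on $W$, gives a contradiction. The products with all $e_j\le\eta\alpha_{i_j}/2N$ have size at most $\eta$, and there are enough of them.
\end{proof}

\begin{lemma}\label{Degree}
If $\delta$ is a gap and $W=W(\delta)$ has dimension $w$, then
\[ A^w\cdot W\ \lesssim\ \frac{\Omega}{\sigma_1\cdots\sigma_{w-1}}. \]
\end{lemma}

\begin{proof}
We use induction on $w$, the case $w=1$ being \eqref{Weights}. If $w>1$ then $\sigma_{w-1}>K\delta$. So $\eta=\max(K\delta,\sigma_{w-1}/2)$ satisfies $W(\eta)=W$. Choose a gap $\delta'\in[\sigma_{w-1},K^N\sigma_{w-1}]$, and put $V=W(\delta')$ and $v=\dim V<w$.

A section of $L_\eta$ vanishing on $V$ vanishes on $C$, hence on $W$. By the classical lower bound for the degree of a non-degenerate variety, the restriction of $H^0(L_\eta)$ to $V$ has dimension at most $L_\eta^v\cdot V+v$. Comparing with Lemma \ref{Equations}(ii),
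\[ \eta^w\,A^w\cdot W\ \lesssim\ \eta^v\,A^v\cdot V. \]
For $v\le j<w$ we have $\sigma_j\le\delta'\lesssim\eta$. The induction hypothesis for $V$ finishes the proof.
\end{proof}

\subsection*{Transversality}
Given a gap $\delta$, let $q=q(\delta)$ be the number of indices $i$ with $\lambda_i>K\delta$. The hypersurfaces $X_i$ with $i>q$ contain $W(\delta)$. The others meet it transversally along $C$:

\begin{lemma}\label{Transverse}
In the situation of Lemma \ref{Equations}, the differentials of $D_1,\dots,D_r$, $F_1,\dots,F_q$ are independent at a general point of $C$. In particular $w>q$.
\end{lemma}

\begin{proof}
Let $Q$ be the image of $\NN\to\bigoplus\OO_C(D_j)$. It has rank $r$, so
\[ \deg Q\ \le\ N^2(2N+1)\,\delta\Omega. \]
Let $\NN''$ be the kernel of $\NN\to\bigoplus_{i\le q}\OO_C(X_i)$, and let $Q'$ be the saturation of its image in $Q$. We must show that $Q'=Q$.

The bundle $\NN''$ is an extension of $\bigoplus_{i>q}\OO_C(X_i)$ by $\NN'$. By Lemma \ref{EV}, every quotient bundle of $\NN''(H)$ has non-negative degree. Thus
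\[ \deg Q'\ \ge\ -N\,(H\cdot C)\ \ge\ -N^2\delta\Omega. \]
On the other hand, $Q/Q'$ is a quotient of $\bigoplus_{i\le q}\OO_C(X_i)$, and each summand has degree $\lambda_i\Omega>K\delta\Omega$. If $Q/Q'\ne0$, its degree therefore exceeds $K\delta\Omega$. This gives $K<2N^3+2N^2$, a contradiction.
\end{proof}

It follows that
\begin{equation}\label{Majorize}
\sigma_j\ \gtrsim\ \lambda_j\qquad\text{whenever }\lambda_j\ge2K^{N+2}/d.
\end{equation}
Indeed, a gap $\delta\in[\lambda_j/K^{N+2},\lambda_j/K^2]$ has $q(\delta)\ge j$. So $\dim W(\delta)>j$, which means that $\sigma_j>\delta$.

\begin{proposition}\label{Component}
There is a gap $\delta\lesssim1/d$ with $q(\delta)\ge1$ and $\dim W(\delta)=q(\delta)+1$.
\end{proposition}

\begin{proof}
Let $\kappa\ge2K^{N+1}$ be a constant, to be chosen in terms of $N$. Take a gap $\delta\in[\kappa/d,K^N\kappa/d]$. Since $d$ is large, $K\delta<1=\lambda_1$, so $q\ge1$. By Lemma \ref{Transverse}, $W\cap X_1\cap\dots\cap X_q$ has a unique component $V$ containing $C$, of dimension $v=w-q$. It lies in every $X_i$. We suppose that $v\ge2$ and estimate $A^v\cdot V$ in two ways. The implied constants will not depend on $\kappa$.

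The class $\lambda_iA-X_i$ is nef. Cutting $W$ successively by $X_1,\dots,X_q$ therefore gives $A^v\cdot V\le\lambda_1\cdots\lambda_q\,A^w\cdot W$. We have $\sigma_j\gtrsim\lambda_j$ for $j\le q$ by \eqref{Majorize}, and $\sigma_j>\delta$ for $q<j<w$. So Lemma \ref{Degree} yields
\[ A^v\cdot V\ \lesssim\ \Omega\,\delta^{1-v}\ \le\ \Omega\,(d/\kappa)^{v-1}. \]

Now apply Lemma \ref{Fibres} to $V$, with $J=\{1,\dots,k\}$. The set $I$ is non-empty, because $V_t$ has positive dimension. The $H$-degree of a curve is at least its gonality, so \eqref{Hyp} gives
\[ H^{v-1}\cdot V_t\ \ge\ \gamma(I^c)\,\gamma(I)\ \ge\ c/2. \]
Since $\alpha_0=\Omega/c$ and $A-(d/2)H$ is nef,
\[ A^v\cdot V\ \ge\ \alpha_0\,A^{v-1}\cdot V_t\ \ge\ \frac{\Omega}{2}\,(d/2)^{v-1}. \]
The two estimates are incompatible once $\kappa$ is large.
\end{proof}

\section{Proof of the slicing statement}

Take the gap of Proposition \ref{Component}, and let $S_0$ be the component of $W\cap X_2\cap\dots\cap X_q$ that contains $C$. It is a surface lying in $X_2,\dots,X_k$ but not in $X_1$. Near a general point of $C$ it is cut out transversally by the $N-2$ forms $D_1,\dots,D_r,F_2,\dots,F_q$.

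Let $S$ be the minimal resolution of the normalization of $S_0$, and let $\ol C\subseteq S$ be the strict transform of $u(C)$. Thus $C\to\ol C$ is the normalization. Write $X$ for the pullback of $X_1$ to $S$. By transversality,
\[ X=\ol C+R, \]
where $R$ is effective and does not contain $\ol C$. The divisor $X$ is nef, with
\[ X\cdot\ol C=\Omega,\qquad H_0\cdot X=d_1\beta,\qquad H_0\cdot\ol C=c. \]
In particular $\beta>0$. We have to show that $H_0\cdot R\lesssim(H_0\cdot X)/d$.

\subsection*{Adjunction}
Put $D=D_1+\dots+D_r+X_2+\dots+X_q$.

\begin{lemma}\label{Adjunction}
One has $K_S\sim(K_P+D)|_S-E$, where $E$ is effective and does not contain $\ol C$.
\end{lemma}

\begin{proof}
The Koszul complex on the $N-2$ equations maps to $\OO_{S_0}$. Dualizing gives a homomorphism
\[ \omega_{S_0}=\mathcal Ext^{N-2}(\OO_{S_0},\omega_P)\lra\omega_P(D)|_{S_0}, \]
which is an isomorphism wherever the equations are transverse. Compose it with the trace map of the normalization $S_0^\nu\to S_0$. We obtain a map from the canonical sheaf of $S_0^\nu$ to the pullback of $\omega_P(D)$, and it is an isomorphism at a general point of $C$. This gives the formula for a divisor $E$ that does not contain $\ol C$ and has effective pushforward to $S_0^\nu$. As the resolution is minimal, $-E$ is nef over $S_0^\nu$. By the negativity lemma \cite[Lemma 3.39]{KM}, $E$ is effective.
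\end{proof}

Set $\Theta=(D_1+\dots+D_r+NH)|_S$. This divisor is nef, and $\Theta\cdot\ol C\lesssim\Omega/d$ by \eqref{Weights} and the choice of $\delta$. Let $\mathfrak c$ be the conductor of $C\to\ol C$, so that $K_C=(K_S+\ol C)|_C-\mathfrak c$. Substituting Lemma \ref{Adjunction} into \eqref{Effective} shows that
\[ \Big(\Theta-R-E-\sum_{i>q}X_i\Big)\Big|_C-\mathfrak c \]
is effective. Hence $(\Theta-R)|_C-\mathfrak c$ is effective. A section vanishing on the conductor descends to $\ol C$, so
\begin{equation}\label{Section}
H^0\big(\ol C,\OO_{\ol C}(\Theta-R)\big)\ne0.
\end{equation}
In particular $R\cdot\ol C\le\Theta\cdot\ol C$, and so $\ol C^2\ge\Omega/2$. Thus $\ol C$ is nef, and the Hodge index theorem gives
\begin{equation}\label{Hodge}
\Omega\ \le\ X^2\ \le\ \Omega^2/\ol C^2\ \le\ 2\Omega.
\end{equation}

\subsection*{The residual divisor}
We now extend the section in \eqref{Section} to $S$. The tool is the vanishing theorem of Miyaoka and Sakai: if $M$ is a nef and big $\QQ$-divisor on a smooth projective surface, then $H^1(-\lceil M\rceil)=0$. (This follows from Nadel vanishing and Serre duality, since the multiplier ideal of $\lceil M\rceil-M$ has finite cosupport.)

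Choose a rational number $\theta\lesssim1/d$ with $4(\Theta\cdot\ol C)/\Omega<\theta<1/2$. Then $(\theta\ol C)^2>2\,\theta\ol C\cdot\Theta$, so $\theta\ol C-\Theta$ is big \cite[Theorem 2.2.15]{PAG}. Hence there is an effective $\QQ$-divisor
\[ \Delta\ \equiv\ \theta X-\Theta. \]
By \eqref{Hodge}, $\Delta\cdot X\le\theta X^2<\Omega=\ol C\cdot X$. Therefore $\ol C$ is not a component of $\lfloor\Delta\rfloor$. By \eqref{Section}, the line bundle $\OO_S(\Theta+\lfloor\Delta\rfloor-R)$ has a non-zero section on $\ol C$.

The $\QQ$-divisor $M=X-\Theta-\Delta\equiv(1-\theta)X$ is nef and big, and
\[ -\lceil M\rceil\ =\ \big(\Theta+\lfloor\Delta\rfloor-R\big)-\ol C. \]
So the section extends to $S$, and $\Theta+\lfloor\Delta\rfloor-R$ is linearly equivalent to an effective divisor. Intersecting with the nef class $H_0$, we get
\[ H_0\cdot R\ \le\ H_0\cdot(\Theta+\Delta)\ =\ \theta\,H_0\cdot X. \]
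Thus $c\ge(1-\theta)d_1\beta$, which proves Proposition \ref{Slicing}. \qed

\section{Pencils of small degree for two hypersurfaces}

In this section $k=2$ and $X_1,X_2$ are very general. Write $\gamma_i=\gamma(\{i\})$. By Theorem \ref{Main}, there is a constant $a$ with
\[ \gamma_i\ge d_i-a,\qquad \gamma\ge(1-a/d)\,d_1d_2. \]
In particular $X_i$ contains no rational curves, and every curve on it has degree at least $\gamma_i$.

\subsection*{Pencils cut by lines}
Let $\pi:C\to B$ be a finite map of smooth curves and let $x_i:C\to X_i$ be non-constant. We say that $\pi$ is \textit{cut by lines on $X_i$} if there are $p\in X_i$ and $m\ge0$ such that $x_i$ maps a general fibre of $\pi$ bijectively onto a divisor $X_i\cdot\ell-m\,p$, with $\ell$ a line. Then $\deg\pi=d_i-m$, and the lines $\ell$ move. The following residual argument is modelled on \cite{BDELU} and \cite{BCFS}.

\begin{lemma}\label{Residual}
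Assume that $C\to B\times X_i$ is birational onto its image, that $\deg\pi\ge2$, and that $x_i$ maps a general fibre of $\pi$ into a line. Assume also that no curve of degree at most $d_i-\deg\pi$ over $B$ has a non-constant map to $X_i$. Then $\pi$ is cut by lines on $X_i$.
\end{lemma}

\begin{proof}
The lines form a ruled surface over $B$. On it, $X_i$ cuts the image of $C$ together with a divisor of relative degree $d_i-\deg\pi$. By hypothesis, each horizontal component of that divisor maps to a point of $X_i$. If two distinct points arose, the line would be constant and $x_i(C)$ would be finite.
\end{proof}

\begin{lemma}\label{Single}
If a curve maps non-trivially to $X_i$, then every map from it to $\PP^1$ of degree $c\le\frac32d_i$ is cut by lines on $X_i$.
\end{lemma}

\begin{proof}
Since $c<2\gamma_i$, the map to $\PP^1\times X_i$ is birational onto its image, and Proposition \ref{Slicing} applies to the single hypersurface $X_i$. It gives $\beta=1$, so the fibres map into lines. As $d_i-c\le a<\gamma_i$, Lemma \ref{Residual} applies.
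\end{proof}

\begin{theorem}\label{Structure}
Put $b=3(n_1+n_2)+5$. Let $C$ be a joint curve, and let $\phi:C\to\PP^1$ have degree $c<d_1d_2-b$. After possibly exchanging $X_1$ and $X_2$, the following holds. If $B$ is the normalization of the image of $C$ in $\PP^1\times X_2$, then $C\to B$ is cut by lines on $X_1$ and $B\to\PP^1$ is cut by lines on $X_2$.
\end{theorem}

\begin{proof}
Since $c<2\gamma$, the map $u$ is birational onto its image. It suffices to prove, for one of the two orderings, that
\begin{equation}\label{Enough}
\deg(B/\PP^1)\le\tfrac32d_2\ \text{ and $x_1$ maps a general fibre of $C\to B$ into a line.}
\end{equation}
Indeed, $B\to\PP^1$ is then cut by lines by Lemma \ref{Single}, so it has degree at most $d_2$. Hence $\deg(C/B)\ge(1-a/d)d_1$. A curve of degree at most $(a/d)d_1$ over $B$ has gonality less than $\gamma$ and maps non-trivially to $X_2$. It therefore has no non-constant map to $X_1$, and Lemma \ref{Residual} applies.

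Condition \eqref{Hyp} holds, so we may take $S_0$, $S$ and $R$ as in \S3. Then
\[ \beta\ \le\ \big(1+O(1/d)\big)d_2\ \le\ \tfrac32 d_2\ <\ 2\gamma_2. \]
Suppose first that $x_2$ is constant on the components of a general fibre of $S\to\PP^1$. It takes $\deg(B/\PP^1)\ge\gamma_2$ distinct values on them. Since $\beta<2\gamma_2$, there is just one component over each value, and it has $H_1$-degree one. So \eqref{Enough} holds.

Otherwise each component has $H_1$-degree at least $\gamma_2$, so the general fibre $\Lambda=S_t$ is irreducible. The map $x_1$ defines a basepoint-free linear series $|V|$ of degree $\beta\ge\gamma_2$ on $\Lambda$. By Lemma \ref{Single}, $x_2$ maps a general $D\in|V|$ injectively into a line $\ell_D$.

If $|V|$ is a pencil, then $x_1(\Lambda)$ is a line. So the image of $C$ in $\PP^1\times X_1$ has degree at most $d_1$ over $\PP^1$. By specialization, $x_2$ maps every fibre of $x_1|_\Lambda$ into a line. Thus \eqref{Enough} holds for the other ordering.

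It remains to rule out $\dim|V|\ge2$. We do so in two steps.

\smallskip\noindent\textit{Step 1: $x_2$ maps $\Lambda$ birationally onto a plane section $X_2\cap\Pi'_t$, and $x_1=g_t\circ x_2$ for a linear isomorphism $g_t$ from $\Pi'_t$ to a plane $\Pi_t\subseteq P_1$.}

First, $x_1$ is birational on $\Lambda$. If not, take distinct points $z,z'$ in a general fibre of $x_1$. For general $D$ through $z$, the line $\ell_D$ would be the one joining $x_2(z)$ to $x_2(z')$. These divisors sweep out $\Lambda$, so $x_2(\Lambda)$ would be a line, which is impossible.

Hence $2g(\Lambda)-2\le\beta^2$. By \eqref{Genus} for $X_2$, we get $H_2\cdot\Lambda\le(1+O(1/d))d_2<2\gamma_2$. So $x_2$ is also birational on $\Lambda$. A general chord of $x_2(\Lambda)$ is one of the lines $\ell_D$, and thus contains at least $\beta\ge3$ points of the curve. By the trisecant lemma, $x_2(\Lambda)$ spans a plane $\Pi'_t$. It is the whole plane section, since any residual curve would have degree less than $\gamma_2$.

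The effective divisors $x_2^*\ell_D-D$ are linearly equivalent and have degree at most $a<\gon(\Lambda)$, so they do not move. As $\ell_D$ is a general line in $\Pi'_t$, they vanish. Therefore $|V|$ is the net cut by the lines of $\Pi'_t$, which proves Step 1. In particular $\beta=d_2$.

\smallskip\noindent\textit{Step 2: $c\ge d_1d_2-b$.}

The divisor $R$ has degree $d_1d_2-c<\gamma$ over $\PP^1$. So on each horizontal component of $R$, one of $x_1,x_2$ is constant. By Step 1 the other is then a function of $t$, and it too is constant because $X_1$ and $X_2$ contain no rational curves. Thus the finite scheme $X_1\cap g_t(X_2\cap\Pi'_t)$ contains a subscheme $Z$ of length $d_1d_2-c$, supported at points $p_j$ such that both $p_j$ and $g_t^{-1}(p_j)$ are independent of $t$.

No four of the $p_j$ are in general position in $\Pi_t$. Otherwise the planes and $g_t$ would be constant, and $x_1(C)$ would be finite. So all the $p_j$, with at most one exception, are collinear.

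If $Z$ has length greater than $b$, replace it by a subscheme of length $l=b+1$. Subschemes of length $j$ supported at a given point of a plane form a family of dimension $j-1$ \cite{Briancon}. It follows that those of length $l$ supported on a line and a point form a family of dimension at most $l+3$. The data $(\Pi,\Pi',g,Z)$ therefore depend on at most
\[ 3(n_1-1)+3(n_2-1)+8+(l+3)\ =\ b+l \]
parameters. The inclusions $Z\subseteq X_1$ and $g^{-1}(Z)\subseteq X_2$ impose $2l$ independent linear conditions on $(F_1,F_2)$, as $d\ge l$. Since $2l>b+l$, a general pair admits no such data. This proves Step 2, which contradicts the hypothesis on $c$.
\end{proof}

\subsection*{Proof of Theorem \ref{ThmC}}
Take $X_1=X$ and $X_2=Y$, of degrees $d_1,d_2$. Note that $(d_1-1)(d_2-1)<d_1d_2-b$.

(i) Let $C$ be a general member of a joint covering family. We may assume that its gonality is less than $d_1d_2-b$. By Theorem \ref{Structure} it equals $(d_1-m_1)(d_2-m_2)$, where $x_i(C)$ is swept out by a moving line that has contact of order at least $m_i$ with $X_i$ at a fixed point. We claim that $m_i\le n$.

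The triples $(X_i,p,\ell)$ with contact of order at least $n+1$ at $p$ form an irreducible variety of dimension $\dim|\OO(d_i)|+n$. In a general triple, $\ell$ is isolated among the lines with this contact at $p$, because it is cut out in $\PP^n$ by the Taylor terms of $F_i$ of degrees $1,\dots,n$. So for general $X_i$, the pairs $(p,\ell)$ that are not isolated in this sense form a family of dimension at most $n-1$. Their lines meet $X_i$ in a subset of dimension at most $n-1$. As $x_i(C)$ passes through a general point of $X_i$, the claim follows.

For $n\le2$ we have $\covgon(X_i)\le d_i-n$: project a plane curve from one of its points, or a tangent plane section of a surface from its singular point. The inequality $\covgon(X,Y)\le\covgon(X)\cdot\covgon(Y)$ of \cite{LM} then gives equality.

(ii) Let $f:X\times Y\dashrightarrow\PP^{2n}$ be dominant of degree $c\le(d_1-1)(d_2-1)$. Apply Theorem \ref{Structure} to the preimage $C_L$ of a general line $L$. We get $c=(d_1-m_1)(d_2-m_2)$, and after exchanging the factors we may suppose that the theorem holds as stated for general $L$.

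Suppose $m_1>0$. For general $z\in X\times Y$, consider the points of $f^{-1}(f(z))$ having the same image in $Y$ as $z$. Their images in $X$ span a line $\ell_z$, whose residual intersection with $X$ is $m_1\,p(z)$. The point $p(z)$ depends only on $z$, and is constant along each $C_L$. Any two general points lie on a common $C_L$, so $p(z)=p$ is constant. Then $\ell_z$ joins $p$ to a general point of $X$, and is not tangent at $p$. Hence $m_1=1$.

The same argument, applied to the line spanned by the image in $Y$ of the whole fibre, gives $m_2\le1$. So $c\ge(d_1-1)(d_2-1)$. The product of two projections from points attains this value. \qed

\section{Questions}

Theorem \ref{ThmC} leaves a gap of linear size when $n\ge3$.

\begin{question}
For very general hypersurfaces of large degrees, is $\covgon(X,Y)=\covgon(X)\cdot\covgon(Y)$ in every dimension?
\end{question}

\noindent By Theorem \ref{Structure}, the issue is whether the curve $B$ can map to a variety of lines of high contact with $X$ without its image lying in a uniruled subvariety.

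\begin{question}
For very general hypersurfaces of large degrees, is $\irr(X_1\times\dots\times X_k)=\prod(d_i-1)$ when $k\ge3$? Can the constant $a$ in Theorem \ref{ThmA} be chosen independently of $k$?
\end{question}

\noindent Our constant is effective, but it grows rapidly with $N$. Finally, the method depends on the $X_i$ being very positive divisors in a fixed ambient variety. It does not address the conjecture of \cite{LM} on pairs of very general curves of given genera.

\end{document}
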